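\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\AAA}{\mathcal A}
\newcommand{\DDD}{\mathcal D}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Products of elliptic curves]
{On the integral Hodge conjecture for\\ products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

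\begin{abstract}
Let $X$ be an arbitrary product of complex elliptic curves.
We prove the integral Hodge conjecture for cycles on $X$ of dimension or
codimension at most three, and for all cycles if $X$ has at most seven factors
or is a power of a product of four curves.
In these cases the integral Hodge classes are generated by abelian subvarieties.
We also determine exactly when they are generated by divisors.
\end{abstract}

\maketitle

\section{Introduction}

Homology and cohomology are integral when no coefficients are shown.

Let $E_1,\dots,E_n$ be complex elliptic curves, and let
$$
X:=E_1\times\dots\times E_n .
$$
We denote by $\Hdg^{2k}(X)\subset H^{2k}(X)$ and $\Hdg_{2k}(X)\subset H_{2k}(X)$
the groups of integral Hodge classes, and by
$\AAA_{2k}(X)\subset\Hdg_{2k}(X)$ the subgroup generated by the classes of
abelian subvarieties of dimension~$k$.
The \emph{integral Hodge conjecture for $k$-cycles} on $X$ asserts that every
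element of $\Hdg_{2k}(X)$ is the class of an algebraic cycle.

With rational coefficients, the Hodge ring of $X$ is generated by divisors.
This goes back to Tate and Imai~\cite{Imai}; see~\cite[Section~3]{Gordon}.
With integer coefficients, the conjecture holds for $k=n-1$ by the Lefschetz
theorem, and for $k=1$ by a theorem of Beckmann and de~Gaay~Fortman~\cite{BGF}
on products of Jacobians.
On the other hand, Engel, de~Gaay~Fortman and Schreieder~\cite{EGFS} proved that
it fails on a very general principally polarized abelian variety of dimension
$g\ge4$, in every codimension from $2$ to $g-1$.

This paper deals with the intermediate dimensions on $X$.
The difficulty comes from factors without complex multiplication that are
isogenous but not isomorphic.
Already for four such factors, products of divisors need not span a primitive
subgroup of $H^4(X)$, and further cycles are required.
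As far as we know, even this case was open.
We prove the following.

\begin{theorem}[see Section~\ref{subsec:low}]\label{thm:low}
If $k\le3$ or $k\ge n-3$, then $\Hdg_{2k}(X)=\AAA_{2k}(X)$.
In particular, every product of complex elliptic curves satisfies the integral
Hodge conjecture in codimensions two and three.
\end{theorem}

The index set $\{1,\dots,n\}$ is partitioned according to the isogeny classes of
the curves. We call a part $\Gamma$ of this partition a \emph{non-CM class} if
its curves have no complex multiplication.

\begin{theorem}[see Sections~\ref{subsec:low}, \ref{subsec:four}
and~\ref{subsec:star}]\label{thm:all}
Suppose that each non-CM class $\Gamma$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $|\Gamma|\le7$,
\item[(b)] the curves $E_i$ $(i\in\Gamma)$ fall into at most four isomorphism classes,
\item[(c)] there exist an elliptic curve $E$ and finite subgroups $G_i\subset E$
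$(i\in\Gamma)$ such that $E_i\cong E/G_i$ and $G_i\cap G_j=0$ for $i\ne j$.
\end{itemize}
Then $\Hdg_{2k}(X)=\AAA_{2k}(X)$ for all $k$.
\end{theorem}

\begin{corollary}
The integral Hodge conjecture holds in all degrees for every product of at most
seven elliptic curves, and for all powers of every product of four elliptic curves.
\end{corollary}

We do not settle the conjecture for all products in all degrees.
The first case of the following question that is left undecided is $(n,k)=(8,4)$.

\begin{question}
Is every integral Hodge class on a product of elliptic curves algebraic?
\end{question}

Next, let $\DDD^*(X)\subset\Hdg^*(X)$ be the subring generated by the divisor classes.
To compare the two rings, we use the Bruhat--Tits tree~\cite[Chapter~II]{Serre}.

\begin{definition}\label{def:tree}
Let $\Gamma$ be a non-CM class and $p$ a prime.
By means of isogenies, identify the spaces $H_1(E_i,\Q)$ $(i\in\Gamma)$ with one
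plane $V$; these identifications are unique up to scalars.
The homothety classes of $\Z_{(p)}$-lattices in $V$ are the vertices of a tree,
in which an edge corresponds to an inclusion of index~$p$.
We denote by $\Omega_p(\Gamma)$ the smallest subtree containing the vertices
$H_1(E_i,\Z_{(p)})$ $(i\in\Gamma)$.
\end{definition}

\begin{theorem}[see Section~\ref{subsec:div}]\label{thm:div}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Hdg^*(X)=\DDD^*(X)$,
\item[(ii)] $\Hdg^4(X)=\DDD^4(X)$,
\item[(iii)] each of the trees $\Omega_p(\Gamma)$ has at most three leaves.
\end{itemize}
\end{theorem}

Thus (iii) is one more sufficient condition for the integral Hodge conjecture.
When it fails, the quotient can be large.
Let $h(s,\ell)$ be the number of plane rooted trees with $s$ edges and height~$\ell$.

\begin{theorem}[see Section~\ref{subsec:star}]\label{thm:torsion}
Let $E$ be an elliptic curve without complex multiplication, and let $E_i=E/G_i$,
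where $G_1,\dots,G_n$ are cyclic subgroups of order $N$ with $G_i\cap G_j=0$ for
$i\ne j$. Then
$$
\Hdg^{2k}(X)/\DDD^{2k}(X)\;\cong
\bigoplus_{1\le\ell<s\le\min(k,\,n-k)}
\bigl(\Z/N^{s-\ell}\bigr)^{\,h(s,\ell)\binom{n}{2s}\binom{n-2s}{k-s}} .
$$
\end{theorem}

For instance, this group is $\Z/N$ if $(n,k)=(4,2)$.

We end the introduction with some comments on related work and on the origin of our tools.

In~\cite{BGF}, it is also shown that divided powers of algebraic classes on a
product of Jacobians are algebraic. Divided powers of divisors do not account
for the classes in Theorem~\ref{thm:torsion}, since on $X$ they already lie in
$\DDD^*(X)$. Note also that our results concern products, and not abelian
varieties merely isogenous to products. An open problem of the latter kind is
\cite[Problem~32]{Report}.

The classes of our abelian subvarieties are computed by certain determinants.
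These are essentially the generators found by Castravet and Tevelev~\cite{CT}
for the invariants of a two-dimensional Nagata action.
Their initial monomials, and their connection with the Verlinde formula, were
studied by Sturmfels and Xu~\cite{SX}.

In~\cite{DS}, Degtyarev and Shimada test the primitivity of a lattice spanned by
linear subspaces of a Fermat variety by writing the classes as polynomials and
reducing them modulo~$p$. Lemma~\ref{lem:test} is a test of the same type.
The rescaling in Section~\ref{sec:det} is an instance of Murota's optimality
criterion for valuated matroids~\cite{Murota}, and the words in
Section~\ref{subsec:star} are a variant of Haglund's bounce paths~\cite{Haglund}.
We give direct proofs of the statements that we need.

\medskip
\noindent{\bf Notation.}
We put $L_i:=H_1(E_i)$. For a set $I$ of indices, we put
$E_I:=\prod_{i\in I}E_i\subset X$ and $L_I:=\bigotimes_{i\in I}L_i$.
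A polynomial is \emph{multi-affine} if it has degree at most one in each variable.

\section{Outline of the argument}\label{sec:outline}

With the Pontryagin product $*$, the homology $H_*(X)$ is the exterior algebra
of $\bigoplus L_i$. If $B$ and $B'$ are abelian subvarieties, then $[B]*[B']$ is
either zero or a multiple of $[B+B']$. Hence $\AAA_*(X)$ is a subring.
For a similar reason, it is stable under the endomorphisms of~$X$.

Poincar\'e duality on the factors gives isomorphisms $H^1(E_i)\cong L_i$.
They extend to an isomorphism of graded rings $H^*(X)\cong H_*(X)$, which
preserves Hodge classes. It maps $\DDD^*(X)$ onto the subring $\DDD_*(X)$
generated by $\Hdg_2(X)$. From now on, we work in homology.

The K\"unneth formula gives a decomposition into Hodge substructures
$$
H_*(X)=\bigoplus_{I\cap J=\emptyset}L_I*[E_J].
$$
Let $M_I\subset L_I$ be the group of Hodge classes, which is zero if $|I|$ is odd.
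We put $A_I:=\AAA_*(X)\cap L_I$, and denote by $D_I$ the sum of the groups
$M_{\{i_1,j_1\}}*\dots*M_{\{i_s,j_s\}}$ over all partitions of $I$ into pairs.
Every element of $M_{\{i,j\}}$ is the class of the graph of a homomorphism
$E_i\to E_j$, up to multiples of $[E_i]$ and $[E_j]$. Hence
$$
D_I\subset A_I\subset M_I .
$$

For distinct $i,j,l$, we have
$$
M_{\{i,j\}}*M_{\{j,l\}}\subset M_{\{i,l\}}*[E_j],\quad
M_{\{i,j\}}*M_{\{i,j\}}\subset\Z[E_{\{i,j\}}],\quad
M_{\{i,j\}}*[E_j]=0 .
$$
These relations remove repeated indices from any product. Therefore
\begin{equation}\label{eq:kunneth}
\Hdg_{2k}(X)=\bigoplus M_I*[E_J],\qquad
\DDD_{2k}(X)=\bigoplus D_I*[E_J],
\end{equation}
where $I$ and $J$ are disjoint, $|I|=2s$ and $|J|=k-s$. In each summand, we have
\begin{equation}\label{eq:s}
s\le\min(k,\,n-k).
\end{equation}

We use one classical result.

\begin{theorem}[see \cite{Imai} and {\cite[Section~3]{Gordon}}]\label{thm:imai}
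The Hodge group of $X$ is the product, over the isogeny classes of the factors,
of the Hodge groups of the corresponding curves. The Hodge group of an elliptic
curve is a one-dimensional torus if the curve has complex multiplication, and
$\SL_2$ otherwise.
\end{theorem}

Rational Hodge classes are the invariants of the Hodge group, and a tensor
product of primitive sublattices is primitive. Hence $M_I$ is the product of the
groups $M_{I\cap\Gamma}$, where $\Gamma$ runs through the isogeny classes.
It is therefore enough to compare $D_I$, $A_I$ and $M_I$ when the curves $E_i$
$(i\in I)$ are all isogenous. One case is elementary.

\begin{lemma}[see Section~\ref{sec:CM}]\label{lem:CM}
If the curves $E_i$ $(i\in I)$ are isogenous and have complex multiplication,
then $M_I=D_I$.
\end{lemma}

Suppose now that $I$ lies in a non-CM class and that $|I|=2s$.
We regard the groups $L_i$ as lattices in the plane $V$ of
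Definition~\ref{def:tree}. Then
$$
M_I=L_I\cap(V^{\otimes I})^{\SL(V)},\qquad
\rank M_I=\frac1{s+1}\binom{2s}{s}.
$$
Given a basis $e,f$ of $V$, we write $1$ for $e$ and $x$ for $f$, and use the
variable $x_i$ in the $i$th factor. Thus $V^{\otimes I}$ becomes the space of
multi-affine polynomials in $x_i$ $(i\in I)$. For disjoint sets of indices, the
Pontryagin product is, up to sign, the product of polynomials.

For row vectors $v_i=(v_{i1},\dots,v_{is})\in\Q^s$ $(i\in I)$, we put
\begin{equation}\label{eq:T}
T(v):=\det\bigl(\,v_i,\;x_iv_i\,\bigr)_{i\in I}\;\in\;V^{\otimes I}.
\end{equation}
This determinant of size $2s$ is linear in each $v_i$. A change of basis in $V$
or in $\Q^s$ multiplies it by a non-zero constant.
All our new cycles come from the following statement.

\begin{theorem}[see Section~\ref{sec:det}]\label{thm:det}
For every $v$, we have $L_I\cap\Q\,T(v)\subset A_I$.
\end{theorem}

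In Section~\ref{sec:lattice}, we choose the vectors $v_i$ on a rational normal
curve, in such a way that $T(v)$ is highly divisible by a given prime~$p$.
After division, we obtain $\rank M_I$ classes that are linearly independent modulo~$p$.

\begin{remark}
Here is the simplest example. Let $H_1(E)=\Z+\Z x$ and $p\ge5$, and put
$L_i=\Z+\Z(x-i)/p$ for $i=1,\dots,4$. The homomorphism
$$
E\times E\to E_1\times\dots\times E_4,\qquad (P,Q)\mapsto(P+iQ)_{i},
$$
has a kernel of order $p$, generated by $(x/p,-1/p)$. The component in
$L_{\{1,2,3,4\}}$ of the class of its image is
$\pm p^{-1}\det(1,\,i,\,x_i,\,ix_i)_i$. This is the class that divisors miss.
\end{remark}

\section{Abelian subvarieties and determinants}\label{sec:det}

This section contains the proof of Theorem~\ref{thm:det}.
We fix a prime $p$, and denote the $p$-adic valuation by $\ord$.

\begin{lemma}\label{lem:minors}
Let $C=(C_{ij})$ be a square matrix over $\Q$ whose principal minors lie in
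$\Z_{(p)}$. Then there exist integers $c_i$ such that
$p^{\,c_j-c_i}C_{ij}\in\Z_{(p)}$ for all $i,j$.
\end{lemma}

\begin{proof}
Consider the directed graph with an edge $i\to j$ of weight $\ord C_{ij}$
whenever $C_{ij}\ne0$. We claim that it has no cycle of negative weight.

Suppose that $\gamma$ is a negative cycle with the least number of edges, and
let $J$ be its set of vertices. In the expansion of the principal minor on $J$,
the permutations with more than one cycle give terms in $\Z_{(p)}$. Since the
minor lies in $\Z_{(p)}$, there is a second negative cycle $\gamma'\ne\gamma$
through all the vertices of~$J$.

Close each edge $i\to j$ of $\gamma'$ that is not in $\gamma$ by the path from
$j$ to $i$ along~$\gamma$. The resulting cycles are shorter than $\gamma$, so
their sum $z$, regarded as a $1$-chain, has non-negative weight.
The $1$-cycle $z-\gamma'$ is supported on $\gamma$, and hence
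$z=\gamma'+m\gamma$. Here $m$ is the coefficient in $z$ of an edge of $\gamma$
that is not in $\gamma'$, so $m\ge0$. Thus $z$ has negative weight, which is a
contradiction.

We can therefore define $c_i$ to be the least weight of a path starting at $i$,
the empty path being allowed. Then $c_i\le\ord C_{ij}+c_j$.
\end{proof}

We may assume that $T(v)\ne0$. Since $p$ is arbitrary, it suffices to find an
element of $A_I\cap\Q\,T(v)$ that is not in $pL_I$.
Consider the morphism of rational Hodge structures
$$
\varphi\colon V^s\to\bigoplus_{i\in I}V=H_1(E_I,\Q),\qquad
(\xi_1,\dots,\xi_s)\mapsto\Bigl(\sum_a v_{ia}\xi_a\Bigr)_{i\in I}.
$$
The component in $V^{\otimes I}$ of the image of a generator of
$\bigwedge^{2s}(V^s)$ is a non-zero multiple of $T(v)$. In particular, $\varphi$
is injective, and its image is $H_1(B,\Q)$ for an abelian subvariety
$B\subset E_I$ of dimension~$s$.

Choose a basis of each $L_i$. Then $\varphi$ is given by a $4s\times2s$ matrix
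with two rows for each $i\in I$. Since $H_1(B)$ is primitive in $H_1(E_I)$, the
class $[B]$ is a primitive vector, and its coordinates are proportional to the
maximal minors of this matrix. Call a maximal minor \emph{transversal} if it
uses one row for each~$i$. The transversal minors correspond to the coordinates
of the component $[B]_I$ of $[B]$ in~$L_I$.

Take a transversal minor of least valuation. Let $r_i$ be its rows, let $r'_i$
be the remaining rows, and write $r'_i=\sum_jC_{ij}r_j$. Up to sign, the ratios
of the transversal minors to the chosen one are the principal minors of $C$, and
the ratios of all maximal minors to it are all the minors of~$C$.
Hence Lemma~\ref{lem:minors} applies.

Replace each $v_i$ by $p^{-c_i}v_i$. This changes $B$, but it changes neither
the line $\Q\,T(v)$ nor the ratios of the transversal minors. It replaces
$C_{ij}$ by $p^{\,c_j-c_i}C_{ij}$. Now all minors of $C$ lie in $\Z_{(p)}$, so
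the chosen minor has the least valuation among all maximal minors.
Therefore $[B]_I\notin pL_I$.

It remains to see that $[B]_I\in A_I$. Let $\pi_i$ be the endomorphism of $E_I$
that replaces the $i$th coordinate by zero. Then $1-\pi_{i*}$ kills the
K\"unneth summands that involve $H_0(E_i)$, and fixes the others.
As $|I|=2s$, the only summand of $H_{2s}(E_I)$ that involves no $H_0(E_i)$
is~$L_I$. Thus
$$
[B]_I=\prod_{i\in I}(1-\pi_{i*})\,[B]\;\in\;\AAA_{2s}(X),
$$
and Theorem~\ref{thm:det} is proved.\qed

\section{The lattice $M_I$}\label{sec:lattice}

Throughout this section, $I$ is a subset of a non-CM class, $|I|=2s$, and $p$ is a prime.

\subsection{Preliminaries}\label{subsec:prelim}

Let $K$ be the field of rational functions over $\Q$ in variables $t_0$ and
$t_i$ $(i\in I)$. We extend $\ord$ to $K$ by letting the valuation of a
polynomial be the least valuation of its coefficients. The valuation ring $\OO$
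is a discrete valuation ring with uniformizer~$p$. By the \emph{reduction} of an
element of $L_I\otimes\OO$, we mean its class modulo~$p$.

\begin{lemma}\label{lem:test}
Let $M'$ be a subgroup of $M_I$. If $M'\otimes\OO$ contains $\rank M_I$ elements
with linearly independent reductions, then these elements form a basis of
$M_I\otimes\OO$, and the index of $M'$ in $M_I$ is finite and prime to~$p$.
\end{lemma}

\begin{proof}
These elements span a direct summand of $L_I\otimes\OO$ that is contained in
$M_I\otimes\OO$ and has the same rank. Hence they span $M_I\otimes\OO$, and
$(M_I/M')\otimes\OO=0$.
\end{proof}

Choose a lattice $L_0\subset V$, which we call the \emph{origin}. Let $d_i$ be
the distance from $L_0$ to $L_i$ in the tree of Definition~\ref{def:tree}, and
let $g_{ij}$ be the length of the common part of the paths from $L_0$ to $L_i$
and to~$L_j$. Rescaling the identifications with $V$, we may assume that
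$L_i\otimes\Z_{(p)}$ contains $L_0\otimes\Z_{(p)}$ with cyclic quotient of
order~$p^{d_i}$.

For $i\in I\cup\{0\}$, choose a basis $b_i,b_i'$ of $L_i$, and put
$$
w_i:=b_i+t_ib_i'\;\in\;L_i\otimes\OO .
$$
We now write tensors as polynomials by means of the basis $e=w_0$, $f=b_0'$ of
$V\otimes K$. Thus $L_0\otimes\OO=\OO+\OO x$. Define $u_i\in K$ $(i\in I)$ by the
condition that $w_i$ be proportional to $x-u_i$.

\begin{lemma}\label{lem:coordinates}
We have $u_i\in\OO$, and $L_i\otimes\OO$ has the basis $1$, $(x-u_i)/p^{d_i}$.
For $i\ne j$, we have
\begin{equation}\label{eq:g}
\ord(u_i-u_j)=g_{ij}\le\min(d_i,d_j).
\end{equation}
\end{lemma}

\begin{proof}
The vectors $b_0,b_0'$ do not both lie in $pL_i\otimes\Z_{(p)}$, so $e$ is
primitive in $L_i\otimes\OO$. The class of $w_i$ in $L_i\otimes\OO/p$ is not
proportional to any non-zero vector whose coordinates do not involve~$t_i$.
Hence $e,w_i$ is a basis of $L_i\otimes\OO$. Comparing determinants with those
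for $L_0$, we see that $w_i$ is a unit multiple of $(x-u_i)/p^{d_i}$.
Since $x\in L_i\otimes\OO$, we have $u_i\in\OO$.

If we had $\ord(u_i-u_j)>d_i$, then a multiple of $w_j$ that is primitive in
$L_i\otimes\OO$ would be proportional to $w_i$ modulo~$p$. This is impossible,
because $w_j$ does not involve~$t_i$. Thus $\ord(u_i-u_j)\le\min(d_i,d_j)$.
Finally, the lattices on the path from $L_0$ to $L_i$ become
$\OO+\OO(x-u_i)/p^g$ $(0\le g\le d_i)$ over $\OO$. This gives~\eqref{eq:g}.
\end{proof}

We put $y_i:=(x_i-u_i)/p^{d_i}$. For $J\subset I$, the module $L_J\otimes\OO$
then consists of the multi-affine polynomials in $y_i$ $(i\in J)$ with
coefficients in~$\OO$. If such a polynomial has non-zero reduction, we call the
homogeneous part of lowest degree of the reduction its \emph{initial form}.
When $I$ is ordered, the \emph{leading monomial} is the lexicographically first
monomial of the initial form, smaller indices being preferred.
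Both notions are multiplicative. Polynomials with linearly independent initial
forms, and in particular polynomials with distinct leading monomials, have
linearly independent reductions.

For $J\subset I$ with $|J|=2r>0$, we put
$$
F_J:=\det\bigl(\,1,\;u_i,\;\dots,\;u_i^{r-1},\;
x_i,\;x_iu_i,\;\dots,\;x_iu_i^{r-1}\,\bigr)_{i\in J}.
$$
For $S\subset I$, we put $d(S):=\sum_{i\in S}d_i$ and $y^S:=\prod_{i\in S}y_i$,
and denote by $\Delta(S)$ the Vandermonde determinant of the $u_i$ $(i\in S)$.

\begin{lemma}\label{lem:expansion}
We have
$$
F_J=\sum_{S\subset J,\;\;|S|\in\{r-1,\,r\}}\pm\,c_S\,y^S,
\qquad c_S:=p^{d(S)}\Delta(S)\Delta(J\setminus S).
$$
The least value of $\ord c_S$ is attained at a set $S$ with $|S|=r-1$.
\end{lemma}

\begin{proof}
Write $x_i=u_i+\varepsilon_i$, where $\varepsilon_i=p^{d_i}y_i$.
After column operations, the last $r$ entries of the $i$th row become
$$
\varepsilon_i,\quad\dots,\quad\varepsilon_iu_i^{r-2},\quad
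u_i^r+\varepsilon_iu_i^{r-1}.
$$
Splitting the last column into two and using Laplace expansion, we obtain the formula.

Suppose that $|S|=r$, and consider the partial fraction decomposition
$$
\frac{\prod_{l\in J\setminus S}(z-u_l)}{\prod_{l\in S}(z-u_l)}
=1+\sum_{i\in S}\frac{\rho_i}{z-u_i}.
$$
Then $c_{S\setminus\{i\}}/c_S=\pm\rho_i/p^{d_i}$.
The left-hand side vanishes at $z=u_j$ for $j\in J\setminus S$. Hence, for some
$i\in S$, we have $\ord\rho_i\le\ord(u_j-u_i)\le d_i$. For this $i$, we have
$\ord c_{S\setminus\{i\}}\le\ord c_S$.
\end{proof}

Let $\Phi_J:=p^{-m}F_J$, where $m$ is the least value of $\ord c_S$.
By Lemma~\ref{lem:expansion}, the initial form of $\Phi_J$ has degree $|J|/2-1$.

\begin{lemma}\label{lem:algebraic}
We have $\Phi_J\in A_J\otimes\OO$.
\end{lemma}

\begin{proof}
Identify $\Sym^{r-1}V$ with $\Q^r$, and extend the multilinear map $T$
of~\eqref{eq:T}, for the set $J$, to~$K$. Since $w_i$ is proportional to
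$x-u_i$, the tensor $F_J$ is proportional to $T\bigl((w_i^{r-1})_{i\in J}\bigr)$.
Write $w_i^{r-1}=\sum_at_i^a\,v_i^{(a)}$ with $v_i^{(a)}\in\Q^r$.
By multilinearity, we have
$$
T\bigl((w_i^{r-1})_{i\in J}\bigr)
=\sum_{\alpha}T_\alpha\prod_{i\in J}t_i^{\alpha_i},
\qquad T_\alpha:=T\bigl((v_i^{(\alpha_i)})_{i\in J}\bigr)\in V^{\otimes J}.
$$
Up to a unit, $\Phi_J$ is $p^{-m'}$ times this sum, for some integer $m'$.
By the definition of the valuation on $K$, each $p^{-m'}T_\alpha$ lies in
$L_J\otimes\Z_{(p)}$. By Theorem~\ref{thm:det}, it lies in $A_J\otimes\Z_{(p)}$.
\end{proof}

Consequently, $\Phi_{J_1}\cdots\Phi_{J_\ell}\in A_I\otimes\OO$ for every
partition of $I$ into sets $J_1,\dots,J_\ell$ of even size.

We also recall some standard combinatorics. A \emph{link pattern} on an ordered
set of $m$ points is a collection of disjoint, non-crossing pairs, called
\emph{arcs}, such that no remaining point lies between the ends of an arc.
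The remaining points are called \emph{free}. The number of link patterns with
$\lambda$ free points is the multiplicity of $\Sym^\lambda V$ in $V^{\otimes m}$,
as both numbers obey the Clebsch--Gordan recursion.

\begin{remark}\label{rem:brackets}
Mark the left ends of the arcs and the last $j$ free points. Then the set of
marked points determines both the link pattern and~$j$. Indeed, write an opening
bracket at each marked point and a closing bracket at every other point.
The arcs are exactly the matched pairs of brackets.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:low} and of Case (a) of Theorem~\ref{thm:all}}
\label{subsec:low}

By~\eqref{eq:kunneth}, \eqref{eq:s} and Lemma~\ref{lem:CM}, it is enough to show
that $A_I=M_I$ for $s=1,2,3$. The ranks are $1$, $2$ and $5$, respectively.
We apply Lemma~\ref{lem:test} for every $p$, with an arbitrary origin.

For $s=1$, we take $\Phi_I$.
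For $s\ge2$, we take $\Phi_I$ and one product $\prod\Phi_{\{i,j\}}$ over a
partition of $I$ into pairs. Their initial forms have degrees $s-1$ and~$0$.
This settles the case $s=2$.

For $s=3$, we need three more elements. Choose a three-element subset
$R\subset I$ for which $\ord\Delta(R)-d(R)$ is minimal. Let $l\in I\setminus R$
and $J:=R\cup\{l\}$. For $i\in J$, the coefficient of $y_i$ in $F_J$ has valuation
$$
d(J)+\ord\Delta(J\setminus\{i\})-d(J\setminus\{i\}),
$$
which is minimal for $i=l$. Hence the initial form of $\Phi_J\Phi_{I\setminus J}$
is a non-zero multiple of $y_l$ plus a linear form in $y_i$ $(i\in R)$.
The three choices of $l$ give three independent linear forms. Together with the
forms of degrees $0$ and $2$ found above, we have five independent initial forms.\qed

\subsection{Proof of Theorem~\ref{thm:div}}\label{subsec:div}

Clearly (i) implies (ii).

Suppose that some tree $\Omega_p(\Gamma)$ has at least four leaves. Let $I$
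consist of four indices that give distinct leaves, and take as the origin a
vertex of $\Omega_p(\Gamma)$ that is not a leaf. Then $g_{ij}<\min(d_i,d_j)$ for
$i\ne j$. Since
$$
x_i-x_j=(u_i-u_j)+p^{d_i}y_i-p^{d_j}y_j ,
$$
the generator $\Phi_{\{i,j\}}$ of $M_{\{i,j\}}\otimes\OO$ has constant reduction.
Hence so does every element of $D_I\otimes\OO$. But $M_I$ is primitive of rank
two, so $D_I\ne M_I$. By~\eqref{eq:kunneth}, we conclude that (ii) implies (iii).

Assume (iii). By~\eqref{eq:kunneth} and Lemma~\ref{lem:CM}, we have to show that
$D_I=M_I$ for every even subset $I$ of a non-CM class. For a given $p$, we can
choose the origin so that the vertices $L_i$ lie on three paths, possibly of
length zero, that start at $L_0$ and have no edge in common. Partition
$I=I_1\sqcup I_2\sqcup I_3$ accordingly, and order each $I_\nu$ so that $d_i$ is
non-decreasing. By Lemma~\ref{lem:coordinates}, there are
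$a_1,a_2,a_3\in\OO$, distinct modulo $p$, such that $L_i\otimes\OO$ has the basis
\begin{equation}\label{eq:z}
1,\quad z_i:=(x_i-a_\nu)/p^{d_i}\qquad(i\in I_\nu).
\end{equation}
We take leading monomials with respect to the variables $z_i$.
The module $M_{\{i,j\}}\otimes\OO$ contains the following element:
\begin{itemize}
\item[(1)] if $i<j$ lie in the same $I_\nu$, the element
$(x_i-x_j)/p^{d_i}=z_i-p^{\,d_j-d_i}z_j$, with leading monomial~$z_i$;
\item[(2)] if $i\in I_\nu$ and $j\in I_\mu$ with $\nu\ne\mu$, the element
$(x_i-x_j)/(a_\nu-a_\mu)$, with leading monomial~$1$.
\end{itemize}

Choose a link pattern on each $I_\nu$, with $\lambda_\nu$ free points, such that
$\lambda_1,\lambda_2,\lambda_3$ satisfy the triangle inequalities. Then the free
points can be divided into pairs of type~(2); we fix one such division.
Multiply the corresponding elements of type~(2) by the elements of type~(1)
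attached to the arcs. The product lies in $D_I\otimes\OO$, and its leading
monomial records the left ends of the arcs.

By Remark~\ref{rem:brackets}, different triples of link patterns give different
leading monomials. The space of invariants of $\bigotimes_\nu\Sym^{\lambda_\nu}V$
has dimension one if the triangle inequalities hold, and is zero otherwise.
Hence the number of our triples is $\rank M_I$, and Lemma~\ref{lem:test} gives~(i).\qed

\subsection{Proof of Case (b) of Theorem~\ref{thm:all}}\label{subsec:four}

The lattices $L_i$ $(i\in I)$ give at most four vertices of the tree. If they
give at most three, Section~\ref{subsec:div} shows that the index of $D_I$ in
$M_I$ is prime to~$p$.

Otherwise, partition $I=I_1\sqcup\dots\sqcup I_4$ according to the vertices.
Take any origin, choose $i_\nu\in I_\nu$, put $a_\nu:=u_{i_\nu}$, and use the
bases~\eqref{eq:z}. The elements (1) and (2) are still integral and have the
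same leading monomials; for (2), this follows from~\eqref{eq:g}.

Since $z_{i_\nu}=y_{i_\nu}$, the initial form of $\Phi_{\{i_1,\dots,i_4\}}$ is a
non-zero linear form in the $z_{i_\nu}$. Renumber the four parts so that
$z_{i_1}$ occurs in it, and order $I$ so that $I_1$ comes first.
Let $J=\{j_1,\dots,j_4\}$ with $j_\nu\in I_\nu$. Substituting $x_{j_\nu}$ for
$x_{i_\nu}$ in $\Phi_{\{i_1,\dots,i_4\}}$, we obtain an invariant tensor in
$L_J\otimes\OO$. As $M_J=A_J$ by Section~\ref{subsec:low}, this gives
\begin{itemize}
\item[(3)] an element of $A_J\otimes\OO$ with leading monomial $z_{j_1}$.
\end{itemize}

Choose a link pattern on each $I_\nu$, with $\lambda_\nu$ free points, and an
integer $j$ such that
\begin{equation}\label{eq:j}
0\le j\le\min\Bigl(\min_\nu\lambda_\nu,\;\;
\tfrac12\sum_\nu\lambda_\nu-\max_\nu\lambda_\nu\Bigr).
\end{equation}
Group the last $j$ free points of the four parts into $j$ quadruples of type~(3).
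By~\eqref{eq:j}, no part contains more than half of the remaining free points,
so these can be divided into pairs of type~(2). Using (1) on the arcs and
multiplying, we obtain an element of $A_I\otimes\OO$. Its leading monomial
records the left ends of all arcs and the last $j$ free points of~$I_1$.
By Remark~\ref{rem:brackets}, it determines the four link patterns and~$j$.

It remains to count. Both sides of the following comparison are symmetric in the
$\lambda_\nu$, so suppose that $\lambda_1\ge\dots\ge\lambda_4$.
The common constituents of $\Sym^{\lambda_1}V\otimes\Sym^{\lambda_2}V$ and
$\Sym^{\lambda_3}V\otimes\Sym^{\lambda_4}V$ are the $\Sym^\mu V$ with
$$
\max(\lambda_1-\lambda_2,\;\lambda_3-\lambda_4)\le\mu\le\lambda_3+\lambda_4,
\qquad\mu\equiv\lambda_3+\lambda_4\pmod2 .
$$
Putting $\mu=\lambda_3+\lambda_4-2j$, we see that the number of solutions
of~\eqref{eq:j} equals the dimension of the space of invariants of
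$\bigotimes_\nu\Sym^{\lambda_\nu}V$. Thus we have constructed $\rank M_I$
elements, and Lemma~\ref{lem:test} applies.\qed

\subsection{Proof of Case (c) of Theorem~\ref{thm:all} and of Theorem~\ref{thm:torsion}}
\label{subsec:star}

We take $L_0:=H_1(E)$ as the origin. If the paths from $L_0$ to $L_i$ and to
$L_j$ had the same first edge, then $G_i$ and $G_j$ would contain the same
subgroup of order~$p$. Hence $g_{ij}=0$ for $i\ne j$, and all the $\Delta(S)$
are units.

Order $I$ so that $d_i$ is non-decreasing. By Lemma~\ref{lem:expansion}, the
leading monomial of $\Phi_J$ is $y^S$, where $S$ consists of the first $|J|/2-1$
elements of~$J$.

We encode a monomial $y^S$ by a word of length $2s$, with the letter $\mathsf a$
at the positions in $S$ and the letter $\mathsf b$ elsewhere.
Let $s=n_1+\dots+n_\ell$ with $n_q\ge1$, and put $n_{\ell+1}:=1$.
Consider the words
\begin{equation}\label{eq:word}
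W=W_0W_1\cdots W_\ell,
\end{equation}
where $W_0=\mathsf a^{\,n_1-1}$ and where, for $q\ge1$, the word $W_q$ begins
with $\mathsf b$ and consists of $n_q+1$ letters $\mathsf b$ and $n_{q+1}-1$
letters~$\mathsf a$.

The word $W$ determines this factorization. Indeed, $W_0$ is its initial run of
letters $\mathsf a$, which gives~$n_1$. Once $n_q$ is known, $W_q$ is the longest
initial part of the rest that contains exactly $n_q+1$ letters $\mathsf b$, and
this gives~$n_{q+1}$.

Let $J_q$ be the set of positions of the letters $\mathsf a$ in $W_{q-1}$ and of
the letters $\mathsf b$ in~$W_q$. Then $|J_q|=2n_q$, and the letters $\mathsf a$
occupy the first $n_q-1$ elements of~$J_q$. Therefore the leading monomial of
$$
\Phi_W:=\Phi_{J_1}\cdots\Phi_{J_\ell}\;\in\;A_I\otimes\OO
$$
is the one encoded by~$W$.

There are $\binom{n_q+n_{q+1}-1}{n_q}$ choices for $W_q$. This is also the number
of ways to attach $n_q$ ordered children to $n_{q+1}$ ordered parents in a plane
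tree. Hence, for given $n_1,\dots,n_\ell$, there are as many
words~\eqref{eq:word} as plane rooted trees whose successive levels have
$1,n_\ell,\dots,n_1$ vertices. So there are $h(s,\ell)$ words for given~$\ell$.
The total number is the Catalan number $\rank M_I$.
By Lemma~\ref{lem:test}, the $\Phi_W$ form a basis of $M_I\otimes\OO$.
Since $p$ is arbitrary, we have $A_I=M_I$.
This completes the proof of Theorem~\ref{thm:all}.

In the situation of Theorem~\ref{thm:torsion}, every $d_i$ is equal to
$d:=\ord N$. Hence
$$
F_W:=F_{J_1}\cdots F_{J_\ell}=p^{\,d(s-\ell)}\,\Phi_W .
$$
The $F_W$ lie in $L_0^{\otimes I}\otimes\OO$. With respect to the bases
$1$, $x_i-u_i$ of $L_0\otimes\OO$, their leading monomials are again encoded by
the words~$W$. So they form a basis of the invariants in
$L_0^{\otimes I}\otimes\OO$.

By Theorem~\ref{thm:div} for $E^{2s}$, these invariants are spanned by the
products $\prod(x_i-x_j)$ over the partitions of $I$ into pairs.
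As $g_{ij}=0$, the element $x_i-x_j$ generates $M_{\{i,j\}}\otimes\OO$.
Thus the $F_W$ form a basis of $D_I\otimes\OO$. Since this holds for every $p$, we obtain
$$
M_I/D_I\;\cong\;\bigoplus_{\ell=1}^{s}\bigl(\Z/N^{s-\ell}\bigr)^{h(s,\ell)} .
$$
Theorem~\ref{thm:torsion} now follows from~\eqref{eq:kunneth}.\qed

\section{Curves with complex multiplication}\label{sec:CM}

It remains to prove Lemma~\ref{lem:CM}. Let $|I|=2s$, let $F$ be the imaginary
quadratic field of the curves, and let $\Z[\omega]$ be its ring of integers.
By Theorem~\ref{thm:imai}, the rank of $M_I$ is $\binom{2s}{s}$. This is the
total number of link patterns on $I$, because each irreducible representation of
$\SL_2$ of even highest weight has a one-dimensional space of weight zero.

Fix a prime $p$. A lattice in $F$ is an invertible ideal of its ring of
multipliers, and so it becomes principal over $\Z_{(p)}$. Hence we can identify
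all the Hodge structures $H_1(E_i,\Q)$ with $F$ in such a way that
$$
L_i\otimes\Z_{(p)}=\Z_{(p)}+\Z_{(p)}\,\omega_i,\qquad
\omega_i:=p^{d_i}\omega,\quad d_i\ge0 .
$$
Order $I$ so that $d_i$ is non-decreasing. The tensor
$1\otimes\omega-\omega\otimes1$ is a Hodge class, and $F$ acts by endomorphisms
of Hodge structures. Therefore, for $i<j$, the module
$M_{\{i,j\}}\otimes\Z_{(p)}$ contains
$$
\theta_{ij}:=1\otimes\omega_j-p^{\,d_j-d_i}\,\omega_i\otimes1,\qquad
\theta'_{ij}:=\omega_i\otimes\omega_j-p^{\,d_j-d_i}\,\omega_i^2\otimes1 .
$$

We compare two tensor products of basis vectors at the last position $j$ where
they differ, and prefer $\omega_j$ to~$1$. The leading terms of $\theta_{ij}$
and $\theta'_{ij}$ are then $1\otimes\omega_j$ and $\omega_i\otimes\omega_j$.

Given a link pattern on $I$, divide its free points into pairs. Multiply the
elements $\theta_{ij}$ of the arcs by the elements $\theta'_{ij}$ of these pairs.
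The product lies in $D_I\otimes\Z_{(p)}$. Its leading term has coefficient
$\pm1$, and has the entry $1$ exactly at the left ends of the arcs.
By Remark~\ref{rem:brackets}, the $\rank M_I$ products obtained in this way are
linearly independent modulo~$p$. Hence the index of $D_I$ in $M_I$ is prime to
every $p$, and $D_I=M_I$.\qed

\end{document}
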